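\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\pp}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\p}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\leqs}{\leqslant}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\diff}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the action-angle theorem]{A short proof of the action-angle theorem on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
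We give a short, self-contained proof of the action-angle theorem of Laurent-Gengoux, Miranda and Vanhaecke for
integrable systems on Poisson manifolds. The angle coordinates are constructed first, and they are in involution
from the start. The action coordinates and the Casimirs are then obtained together, by rectifying the Hamiltonian
vector fields of the angles. The tools are the inverse function theorem, commuting flows and the Jacobi identity.
One more paragraph gives the theorem for non-commutative integrable systems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The action-angle theorem says that, near a compact regular invariant manifold, an integrable system and its Poisson
bracket can be brought to a standard form. The purpose of this paper is to give an elementary proof of this theorem
on an arbitrary Poisson manifold.

\smallskip

Let $(M,\Pi)$ be a Poisson manifold, with bracket $\pb{f,g}=\Pi(\diff f,\diff g)$, and let $\X_h:=\pb{\cdot\,,h}$ be
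the Hamiltonian vector field of a function~$h$. We use the Jacobi identity in the two forms
\begin{equation}\label{eq:jacobi}
  \X_h\pb{f,g}=\pb{\X_hf,g}+\pb{f,\X_hg},\qquad [\X_f,\X_g]=-\X_{\pb{f,g}}.
\end{equation}
In particular, functions in involution ($\pb{f,g}=0$) have commuting Hamiltonian vector fields. The
\emph{integral manifold} through $m$ of a family of commuting vector fields is the set of points that can be reached
from $m$ by following their flows.

\smallskip

On symplectic manifolds, the action-angle theorem is due to Mineur \cite{mineur} and Arnold \cite{arnold}; see also
Duistermaat \cite{duistermaat} and, for the non-commutative case, Nekhoroshev \cite{nekhoroshev}. The following
version is the main theorem of Laurent-Gengoux, Miranda and Vanhaecke \cite[Th.\ 1.1]{LMV}.

\begin{thm}\label{thm:main}
  Let $\F=(f_1,\dots,f_s)$ be functions which are pairwise in involution on a Poisson manifold $(M,\Pi)$ of
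  dimension $n=r+s$. Let $m\in M$, and assume that
  \begin{enumerate}
    \item[(i)] the differentials of $f_1,\dots,f_s$ are independent at $m$;
    \item[(ii)] $\Pi$ has rank $2r$ at $m$;
    \item[(iii)] the integral manifold $\FF_m$ of $\X_{f_1},\dots,\X_{f_s}$ through $m$ is compact.
  \end{enumerate}
  Then some neighborhood $U$ of $\FF_m$ carries $\R/\Z$-valued functions $\theta_1,\dots,\theta_r$ and real
  functions $\sigma_1,\dots,\sigma_s$ with the following properties.
  \begin{enumerate}
    \item The map $(\theta,\sigma)$ is a diffeomorphism from $U$ onto $\T^r\times B^s$.
    \item On $U$,
      $$
        \Pi=\sum_{i=1}^r\pp{}{\theta_i}\we\pp{}{\sigma_i},
      $$
      so that $\sigma_{r+1},\dots,\sigma_s$ are Casimirs on $U$.
    \item The fibers of $\F_{\vert U}$ are the tori on which $\sigma$ is constant, and the $\sigma_j$ are smooth
      functions of $f_1,\dots,f_s$.
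  \end{enumerate}
\end{thm}

In \cite{LMV} it is also assumed that $2r$ is the maximal rank of $\Pi$ and that the $f_j$ are independent on a dense
open set; we shall not use this. The $\theta_i$ are the \emph{angle coordinates}, $\sigma_1,\dots,\sigma_r$ are the
\emph{action coordinates}, and $\sigma_{r+1},\dots,\sigma_s$ are the \emph{transverse coordinates}.

\smallskip

Our proof has four steps.

\smallskip

(a) We choose a small coisotropic submanifold $S$ which cuts $\FF_m$ transversally at $m$
(Proposition~\ref{prp:transversal}).

\smallskip

(b) Liouville's classical construction gives angles $\theta_i$ which vanish on $S$ and move linearly under the flows
of the system (Proposition~\ref{prp:liouville}).

\smallskip

(c) Along these flows $\pb{\theta_i,\theta_j}$ is a bounded polynomial in time, so it is constant on each torus
(Lemma~\ref{lem:bracket}). It vanishes on $S$, hence everywhere.

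\smallskip

(d) The vector fields $\pb{\theta_i,\cdot}$ therefore commute and are tangent to $S$. Coordinates on $S$ which rectify
them are the required $\sigma_1,\dots,\sigma_s$ (Proposition~\ref{prp:coordinates}).

\medskip

Step (b) is common, in some form, to all the proofs discussed here; the simplification concerns the rest. In
\cite{LMV} one constructs Casimirs near the torus, shows by a calculation with Schouten brackets that the torus action
preserves $\Pi$, finds Hamiltonians for this action by the Poincar\'e lemma and an averaging, and finally obtains
the angles from a Poisson version of the Carath\'eodory-Jacobi-Lie theorem. The simplest earlier proof on Poisson
manifolds that we know is that of Zung \cite{zung12,zung18}, whose method applies to many other geometric structures.
He proves by averaging that the torus action preserves every tensor field which the system preserves, then proves that
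the action is Hamiltonian \cite[Th.\ 5.16]{zung18}, and concludes with the arguments that prove Weinstein's splitting
theorem \cite{weinstein}. In the proof below there is no averaging, no Poincar\'e lemma, no action integral and no
use of the symplectic foliation, and no normal form for $\Pi$ is quoted. The existence of the Casimirs and the
Hamiltonian character of the torus action need no argument of their own: they are read off from the final coordinates.

\smallskip

The individual ingredients have precedents. The closest in spirit is the symplectic proof in Arnold, Kozlov and
Neishtadt \cite[Sect.\ 5.2]{AKN}. It starts from arbitrary Liouville angles, shows by the Jacobi identity and
periodicity that their brackets are constant on the tori, solves for actions conjugate to these angles, and then
corrects the angles by the Poincar\'e lemma. On regular Poisson manifolds, Giachetta, Mangiarotti and Sardanashvily
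\cite[Sect.\ III]{GMS} make the same observation on the brackets and project the Hamiltonian vector fields of the
angles to the base. There they apply the Frobenius theorem, and they finish with the leafwise symplectic form. A
periodicity argument of the same kind as (c) is also used in \cite[Sect.\ 3.3]{LMV}. Measuring the angles from a
Lagrangian section is an idea found in \cite{duistermaat}. Its coisotropic version appears in the global theory of
Fernandes, Laurent-Gengoux and Vanhaecke \cite[Sect.\ 4]{FLV}, which builds on the results of \cite{LMV} and treats
angles independently of actions. Step (a) is a fragment of the usual inductive proof of the Darboux theorem. Our
contribution is the arrangement: when (a) comes first, the angles never need correcting, and the single rectification
(d) produces all the remaining coordinates, whether or not $\Pi$ has constant rank.

\medskip

Section~\ref{sec:transversal} contains step (a). In Section~\ref{sec:liouville} we carry out steps (b), (c), (d) and
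prove Theorem~\ref{thm:main}. In Section~\ref{sec:non-com} we deduce the action-angle theorem of \cite{LMV} for
non-commutative integrable systems.

\smallskip

All objects are smooth, $\T^r=\R^r/\Z^r$, and $B^s$ is an open ball centered at the origin of $\R^s$. An
$\R/\Z$-valued function is locally a real function, defined up to a constant. Its derivatives and its Poisson brackets
are thus well-defined real functions, and (\ref{eq:jacobi}) applies to it.

\section{Coisotropic transversals}\label{sec:transversal}

We begin with the standard rectification lemma for commuting vector fields.

\begin{lemma}\label{lem:rectify}
  Let $\V_1,\dots,\V_k$ be commuting vector fields which are independent at a point $m$ of a manifold. There are
  local coordinates $y$, centered at $m$, in which $\V_i=\p/\p y_i$ for $i\leqs k$. Given a submanifold $Z\ni m$
  with $T_mZ$ complementary to the span of the $\V_i(m)$, they can be chosen so that $Z=\{y_1=\dots=y_k=0\}$
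  near $m$.
\end{lemma}
\begin{proof}
Choose $Z$ if none is given, and apply the inverse function theorem at $(0,m)$ to the map
$(y_1,\dots,y_k,z)\mapsto\exp(y_1\V_1)\circ\dots\circ\exp(y_k\V_k)(z)$, where $z\in Z$.
\end{proof}

A submanifold $S$ of $(M,\Pi)$ is \emph{coisotropic} if $\Pi(\xi,\eta)=0$ whenever $x\in S$ and the covectors
$\xi,\eta\in T_x^*M$ annihilate $T_xS$. The bracket of two functions which vanish on $S$ then vanishes on $S$.

\begin{prop}\label{prp:transversal}
  Let $f_1,\dots,f_r$ be functions in involution whose Hamiltonian vector fields are independent at $m$. There is a
  coisotropic submanifold $S\ni m$ such that $T_mS$ is complementary to the span of
  $\X_{f_1}(m),\dots,\X_{f_r}(m)$.
\end{prop}
\begin{proof}
It suffices to find functions $q_1,\dots,q_r$ near $m$ which are in involution, vanish at $m$ and satisfy
$\pb{q_i,f_j}(m)=\delta_{ij}$ for all $j\leqs r$, since $S:=\{q_1=\dots=q_r=0\}$ then has the required properties
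near $m$.

Suppose that $q_1,\dots,q_k$ have been found, with $0\leqs k<r$. The vector fields
$\X_{q_1},\dots,\X_{q_k},\X_{f_1},\dots,\X_{f_r}$ are independent at $m$: applying $\diff_mf_i$ to a linear relation
among them shows that the coefficient of $\X_{q_i}$ is zero, and the $\X_{f_j}(m)$ are independent. Hence some
$\alpha\in T_m^*M$ vanishes on all the $\X_{q_i}(m)$ and takes the value $\delta_{k+1,j}$ on $\X_{f_j}(m)$. Rectify
the commuting vector fields $\X_{q_1},\dots,\X_{q_k}$, and let $q_{k+1}$ be the linear function of the rectifying
coordinates whose differential at $m$ is $\alpha$. For $i\leqs k$ the function $\pb{q_{k+1},q_i}=\X_{q_i}q_{k+1}$ is
then constant, equal to $\alpha(\X_{q_i}(m))=0$.
\end{proof}

\section{Action-angle coordinates for Liouville integrable systems}\label{sec:liouville}

\subsection{The setting}\label{par:setting}
Let $\F=(f_1,\dots,f_s)$ be functions on a Poisson manifold of dimension $r+s$, where $r\leqs s$, and write
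$\X_k:=\X_{f_k}$ for $1\leqs k\leqs r$. We work under the following assumptions, which will also serve in
Section~\ref{sec:non-com}.
\begin{enumerate}
  \item[(H1)] $\pb{f_k,f_j}=0$ for $1\leqs k\leqs r$ and $1\leqs j\leqs s$.
  \item[(H2)] $\F$ is a submersion and $\X_1,\dots,\X_r$ are independent at every point.
  \item[(H3)] The connected component $\FF_m$ of $m$ in its $\F$-fiber is compact.
\end{enumerate}
By (H1) and (H2), the $\X_k$ commute and form a frame of $\ker\diff\F$.

Theorem~\ref{thm:main} reduces to this setting. Indeed, by (ii) the kernel of $\Pi_m$ has dimension $s-r$. By (i),
the vectors $\X_{f_j}(m)$ therefore span a space of dimension at least $r$, and we may number the $f_j$ so that the
first $r$ of these vectors are independent. Let $\Omega\ni m$ be the open set on which
$\diff f_1\we\dots\we\diff f_s\neq0$ and $\X_1\we\dots\we\X_r\neq0$. The flow of each $\X_{f_j}$ preserves $\F$ and
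the $\X_k$, hence $\Omega$. On $\Omega$ the $\X_{f_j}$ span $\ker\diff\F$, so the integral manifold in (iii) is a
connected component of a fiber of $\F_{\vert\Omega}$. Thus (H1)--(H3) hold once $M$ is replaced by $\Omega$.

\subsection{Foliation by Liouville tori}
The next proposition is Liouville's theorem, with the angles measured from a prescribed transversal. We include the
classical argument (see \cite{arnold,duistermaat}) for completeness.

\begin{prop}\label{prp:liouville}
  Assume \textup{(H1)--(H3)}, and let $S\ni m$ be a submanifold with $T_mM=T_mS\oplus T_m\FF_m$. After shrinking $S$
  around $m$, there are a neighborhood $U$ of $\FF_m$ and a map $\theta:U\to\T^r$ such that
  \begin{enumerate}
    \item $(\theta,\F):U\to\T^r\times\F(S)$ is a diffeomorphism and $\theta^{-1}(0)=S$;
    \item the matrix $(\X_k\theta_i)_{1\leqs i,k\leqs r}$ is invertible and depends only on $\F$.
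  \end{enumerate}
\end{prop}
\begin{proof}
Take a relatively compact open set $V\supset\FF_m$ whose closure meets the fiber of $m$ only in $\FF_m$, and replace
$M$ by its open subset $V\setminus\F^{-1}(\F(\p V))$, which contains $\FF_m$. The fibers of $\F$ are now compact, so
the $\X_k$ are complete and generate an action $\Phi$ of $\R^r$. Its orbits are open in the fibers. Hence $\FF_m$ is
a single orbit, and the stabilizer of $m$, being discrete and cocompact, is generated by a basis
$\lambda_1,\dots,\lambda_r$ of $\R^r$.

Shrink $S$ so that $\F$ maps it diffeomorphically onto an open subset of $\R^s$. The map $(t,x)\mapsto\Phi_t(x)$ from
$\R^r\times S$ to $M$ is a local diffeomorphism at $(0,m)$. For $x\in S$ close to $m$ we can therefore write
$\Phi_{\lambda_i}(x)=\Phi_{\tau_i(x)}(x')$, with $x'\in S$, $\tau_i$ smooth and $\tau_i(m)=0$. Applying $\F$ shows
that $x'=x$. Let $L(x)$ be the matrix with columns $\lambda_i-\tau_i(x)$, and shrink $S$ so that it is defined and
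invertible on all of $S$. Its columns fix $x$, so the map
$$
  \Psi:\T^r\times S\to M,\qquad\Psi(\theta,x):=\Phi_{L(x)\theta}(x),
$$
is well defined. It satisfies $\F(\Psi(\theta,x))=\F(x)$ and sends $\p/\p\theta_i$ to $\sum_kL_{ki}(x)\X_k$, so it
is a local diffeomorphism. It maps the compact set $\T^r\times\{m\}$ bijectively onto $\FF_m$. It is therefore
injective on a neighborhood of that set: otherwise pairs of distinct points with equal images would accumulate at a
single point, contradicting local injectivity. After shrinking $S$ once more, $\Psi$ is a diffeomorphism onto an open
set $U$. Let $\theta$ be the first component of $\Psi^{-1}$. Then (1) holds, and $(\X_k\theta_i)=L^{-1}$ gives (2).
\end{proof}

Whenever we shrink $S$ further, we shrink $U$ accordingly. A function on $U$ is \emph{$\F$-basic} if it is a function
of $\F$; equivalently, if it is annihilated by all the $\X_k$. By (1), every function on $S$ has a unique $\F$-basic
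extension to $U$.

\subsection{Poisson brackets along the tori}
By Proposition~\ref{prp:liouville}(2), $\X_k^2\theta_i=0$ for all $i$ and $k$. The following lemma therefore applies
to the angles, as well as to all $\F$-basic functions. It reduces the computation of their brackets to a computation
on $S$.

\begin{lemma}\label{lem:bracket}
  Let $g,h$ be functions on $U$, with values in $\R$ or $\R/\Z$, such that $\X_k^2g=\X_k^2h=0$ for $k=1,\dots,r$.
  Then $\pb{g,h}$ is $\F$-basic.
\end{lemma}
\begin{proof}
By (\ref{eq:jacobi}),
$$
  \X_k^3\pb{g,h}=\sum_{a+b=3}\binom3a\pb{\X_k^ag,\X_k^bh}=0,
$$
because in each term $a$ or $b$ is at least $2$. Along a trajectory of $\X_k$, the real function $\pb{g,h}$ is thus a
polynomial in time. The trajectory is defined for all time and stays in a compact torus, so this polynomial is
bounded, hence constant. Therefore $\X_k\pb{g,h}=0$.
\end{proof}

\subsection{The existence of action-angle coordinates}
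We now choose $S$ coisotropic and construct the remaining coordinates.

\begin{prop}\label{prp:coordinates}
  Assume \textup{(H1)--(H3)}. There are a neighborhood $U$ of $\FF_m$ and a diffeomorphism
  $(\theta,\sigma):U\to\T^r\times B^s$ such that $\sigma$ is the composition of $\F$ with a diffeomorphism
  $\F(U)\to B^s$, and
  \begin{equation}\label{eq:brackets}
    \pb{\theta_i,\theta_j}=0,\qquad\pb{\theta_i,\sigma_l}=\delta_{il}\qquad(1\leqs i,j\leqs r,\ 1\leqs l\leqs s).
  \end{equation}
  Moreover, $\sigma_1,\dots,\sigma_r$ vanish wherever $f_k=f_k(m)$ for all $k\leqs r$.
\end{prop}
\begin{proof}
Take $S$ from Proposition~\ref{prp:transversal}, and then $U$ and $\theta$ from Proposition~\ref{prp:liouville}. The
$\theta_i$ vanish on the coisotropic submanifold $S$, hence so do the brackets $\pb{\theta_i,\theta_j}$. These
brackets are $\F$-basic by Lemma~\ref{lem:bracket}, so they vanish on $U$.

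It follows that the vector fields $\W_i:=\pb{\theta_i,\cdot}$ commute and are tangent to $S=\theta^{-1}(0)$. The
$r\times r$ matrix $(\W_if_k)=(\X_k\theta_i)$ is invertible. Hence the $\W_i(m)$ are independent and span a
complement in $T_mS$ to the tangent space of
$$
  Z:=\{x\in S\mid f_k(x)=f_k(m)\ \hbox{for}\ k=1,\dots,r\}.
$$
Lemma~\ref{lem:rectify}, applied in $S$, gives coordinates $\sigma_1,\dots,\sigma_s$ on $S$, centered at $m$, in
which $\W_i=\p/\p\sigma_i$ and $Z=\{\sigma_1=\dots=\sigma_r=0\}$. Shrink $S$ to a ball in these coordinates and
extend them to $\F$-basic functions on $U$. Then $(\theta,\sigma):U\to\T^r\times B^s$ is a diffeomorphism, and
$\sigma_1,\dots,\sigma_r$ vanish as stated. Finally, $\pb{\theta_i,\sigma_l}=\W_i\sigma_l$ is equal to $\delta_{il}$
on $S$ and is $\F$-basic by Lemma~\ref{lem:bracket}, so it is equal to $\delta_{il}$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
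By Paragraph~\ref{par:setting} we may apply Proposition~\ref{prp:coordinates}, which gives (1) and (3). The
$\sigma_j$ are in involution, being functions of $f_1,\dots,f_s$. Together with (\ref{eq:brackets}), this is (2).
\end{proof}

\begin{remark}
  Lemma~\ref{lem:bracket} takes the place of the usual proof that the period forms are closed, and compactness is
  essential in it. On $\R^4$ with $\pb{q_i,p_j}=\delta_{ij}$ and $\F=(p_1,p_2)$, the functions $(1+p_2)q_1$ and $q_2$
  vanish on the Lagrangian plane $q=0$ and move linearly under the flows, but their bracket is $-q_1$. On a torus
  such a term cannot occur.
\end{remark}

\section{Action-angle coordinates for non-commutative integrable systems}\label{sec:non-com}

In a non-commutative integrable system of rank $r$, only the first $r$ functions are required to be in involution
with all the others, and the rank of $\Pi$ may vary near the torus. The following is the action-angle theorem of
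\cite[Sect.\ 4]{LMV} for such systems.

\begin{thm}\label{thm:non-com}
  Let $\F=(f_1,\dots,f_s)$ be functions on a Poisson manifold $(M,\Pi)$ of dimension $r+s$, where $r\leqs s$, such
  that $\pb{f_k,f_j}=0$ for $k\leqs r$ and $j\leqs s$. Suppose that $\diff f_1\we\dots\we\diff f_s$ and
  $\X_{f_1}\we\dots\we\X_{f_r}$ are non-zero at $m$, and that the integral manifold $\FF_m$ of
  $\X_{f_1},\dots,\X_{f_r}$ through $m$ is compact. Then some neighborhood $U$ of $\FF_m$ carries $\R/\Z$-valued
  functions $\theta_1,\dots,\theta_r$ and real functions $p_1,\dots,p_r,z_1,\dots,z_{s-r}$ with the following
  properties.
  \begin{enumerate}
    \item The map $(\theta,p,z)$ is a diffeomorphism from $U$ onto $\T^r\times B^s$.
    \item There are functions $\phi_{kl}$ of $z$ alone such that, on $U$,
      $$
        \Pi=\sum_{i=1}^r\pp{}{\theta_i}\we\pp{}{p_i}+\sum_{1\leqs k<l\leqs s-r}\phi_{kl}(z)\pp{}{z_k}\we\pp{}{z_l}.
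      $$
    \item The fibers of $\F_{\vert U}$ are the tori on which $(p,z)$ is constant, and the $p_i$ and $z_k$ are smooth
      functions of $f_1,\dots,f_s$.
  \end{enumerate}
\end{thm}
\begin{proof}
The set $\Omega$ of Paragraph~\ref{par:setting} is preserved by the flows of $\X_1,\dots,\X_r$, so (H1)--(H3) hold
on it as before. Apply Proposition~\ref{prp:coordinates} and put $p:=(\sigma_1,\dots,\sigma_r)$ and
$z:=(\sigma_{r+1},\dots,\sigma_s)$. Only the brackets $\pb{\sigma_j,\sigma_l}$ remain to be determined. They are
$\F$-basic by Lemma~\ref{lem:bracket}. By (\ref{eq:brackets}) we have $\p/\p p_i=\pb{\theta_i,\cdot}$ on $U$, so the
Jacobi identity gives
$$
  \pp{}{p_i}\pb{\sigma_j,\sigma_l}=\pb{\delta_{ij},\sigma_l}+\pb{\sigma_j,\delta_{il}}=0.
$$
These brackets thus depend on $z$ alone and can be computed where $p=0$. The submanifold $\{p=0\}$ is also defined by
the $r$ independent equations $f_k=f_k(m)$, $k\leqs r$, so along it each $\diff p_i$ is a linear combination of
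$\diff f_1,\dots,\diff f_r$. By (H1), $f_1,\dots,f_r$ are in involution with every $\F$-basic function. Hence
$\pb{p_i,\sigma_l}$ vanishes where $p=0$, and therefore on all of $U$. This proves (2), with
$\phi_{kl}:=\pb{z_k,z_l}$.
\end{proof}

\end{document}
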